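\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\PRep}{\mathsf{PRep}}
\newcommand{\Ee}{\mathcal{E}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Finite groups are not determined by their partial representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for integral partial group rings in the negative. We construct two non-isomorphic finite solvable groups with the same underlying set and the same subgroups such that, for every subgroup $H$, the rings governing their $H$-global partial representations are isomorphic over $\Z$, hence over every commutative ring. Moreover, for every $H$ their categories of complex $H$-global partial representations are monoidally equivalent.
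\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The partial representations of a finite group $G$ over a commutative ring $R$ are the modules over the \emph{partial group ring} $R_{par}G$. One of the first reasons for studying this ring was that it remembers more about $G$ than $RG$ does: Exel \cite{Exe98} noticed that $\C_{par}G$ separates the two groups of order $4$. This led to the \emph{isomorphism problem}, which asks whether $R_{par}G$ determines $G$. We refer to the survey \cite{Dok19} for its history.

Dokuchaev, Exel and Piccione \cite{DEP00} proved that $\C_{par}G$ separates any two finite abelian groups, and they found two groups of order $605$ that it does not separate. The strongest invariant of this kind is $\Z_{par}G$, from which all the others arise by extension of scalars. Dokuchaev and Polcino Milies \cite{DP04} showed that it determines $\Z G$. It therefore determines all nilpotent groups \cite{RS87} and all metabelian groups \cite{Whi68}, including those of order $605$. Hertweck \cite{Her01} proved that $\Z G$ does not determine $G$ in general. However, $\Z_{par}G$ also involves the integral group rings of all the subgroups of $G$, with multiplicities, and to our knowledge the integral problem has remained open.

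\medskip

Two refinements of these invariants are now available. D'Adderio, Hautekiet, Saracco and Vercruysse \cite{DHSV20} attached to each subgroup $H$ of $G$ an algebra $\C^H_{par}G$. Its modules form the category $\PRep^H_G$ of \emph{$H$-global $G$-partial representations}, and they asked what these reveal about $G$, in particular when $H$ is the derived subgroup or the center \cite[Section 7]{DHSV20}. In another direction, partial representations have a tensor product \cite{ABV15}, recently studied for finite groups in \cite{ABM26}. We prove that all these invariants together do not determine a finite group.

\begin{maintheorem}
There exist two non-isomorphic finite solvable groups $G_1$ and $G_2$ on the same underlying set with the following properties.
\begin{enumerate}[(i)]
\item They have the same subgroups, the same derived subgroup and the same center. The two group structures on any proper subgroup are isomorphic.
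\item For every subgroup $H$ there is a ring isomorphism $\Z^H_{par}G_1\cong\Z^H_{par}G_2$.
\item For every subgroup $H$ the categories $\PRep^H_{G_1}$ and $\PRep^H_{G_2}$ are monoidally equivalent.
\end{enumerate}
In particular, $R_{par}G_1\cong R_{par}G_2$ for every commutative ring $R$.
\end{maintheorem}

When $H$ is the whole group, (ii) recovers Hertweck's theorem, and (iii) recovers the existence of non-isomorphic isocategorical groups, due to Etingof and Gelaki \cite{EG01}, Davydov \cite{Dav01}, and Izumi and Kosaki \cite{IK02}. Thus both phenomena occur here for one pair of groups, and the isomorphisms and equivalences persist on all their subgroups.

\medskip

Our proof does not rely on these results, but it borrows ideas from them. The general shape of the groups, a group of odd order extended by a $2$-group, is that of \cite{Her01}. Gluing isomorphisms defined at different primes by means of elementary matrices goes back to the counterexample of Roggenkamp and Scott to a conjecture of Zassenhaus (see \cite{Kli91,Her01}). The monoidal equivalence is a Drinfeld twist as in \cite{EG01,Dav01}, and it uses the action on $C_4\times C_4$ that occurs in the example of \cite{IK02}. The main new ingredients are:
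\begin{itemize}
\item an elementary criterion for a change of the group law by a central involution to preserve the integral group ring;
\item a group in which \emph{every} subgroup either satisfies this criterion or keeps its isomorphism type under the change, while the whole group does not keep its isomorphism type.
\end{itemize}

\medskip

The plan of the article is as follows. In Section~\ref{sec:rings} we reduce the problem to a comparison of subgroups and double cosets. In Section~\ref{sec:twist} we introduce the change of group law and prove the criterion. In Section~\ref{sec:construction} we construct the group to which it is applied, and in Section~\ref{sec:proof} we prove the Main Theorem. Section~\ref{sec:comments} contains some final comments.

\medskip

\emph{All groups are finite. We write $\Rep\,G$ for the monoidal category of finite-dimensional complex representations of $G$, and all equivalences are $\C$-linear.}

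\section{Partial group rings}\label{sec:rings}

In this section we recall the structure of partial group rings and we deduce a way to compare them.

\subsection{Generalities}

The following definition is the integral form of the one in \cite[Section 3]{DHSV20}.

\begin{definition}
Let $H$ be a subgroup of $G$. The ring $\Z^H_{par}G$ has generators $[g]$, for $g\in G$, and relations
\[
[1]=1,\qquad [g^{-1}][g][g']=[g^{-1}][gg'],\qquad [g'][g][g^{-1}]=[g'g][g^{-1}],\qquad [h][h^{-1}]=1
\]
for $g,g'\in G$ and $h\in H$. We set $R^H_{par}G\coloneqq R\otimes\Z^H_{par}G$, and we drop $H$ from the notation when it is trivial. The category of finite-dimensional $\C^H_{par}G$-modules is denoted by $\PRep^H_G$.
\end{definition}

Let $\mathcal A(G,H)$ be the set of nonempty subsets $A\subseteq G$ with $AH=A$. The group $G$ acts on it by left multiplication, and we denote by $K_A$ the stabilizer of $A$. The groupoid $\Gamma_H(G)$ of \cite{DHSV20} has as objects the sets $A\in\mathcal A(G,H)$ that contain $1$, with an arrow $(A,g)\colon A\to gA$ whenever $g^{-1}\in A$. Put
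\[
\varepsilon_g\coloneqq[g][g^{-1}],\qquad P_A\coloneqq\prod_{g\in A}\varepsilon_g\prod_{g\notin A}(1-\varepsilon_g).
\]
The tensor product of $V,W\in\PRep^H_G$ is $\bigoplus_A P_AV\otimes P_AW$, where $[g]$ acts as $[g]\otimes[g]$. For trivial $H$ this is the tensor product of \cite{ABV15,ABM26}.

The next result is proved over $\C$ in \cite{DHSV20}, following \cite{DEP00}. We recall the argument to make clear that it works over $\Z$.

\begin{proposition}\label{prop:structure}
As $A$ runs over representatives of the $G$-orbits in $\mathcal A(G,H)$, we have a ring isomorphism and a monoidal equivalence
\[
\Z^H_{par}G\cong\prod_A M_{|A|/|K_A|}(\Z K_A),\qquad \PRep^H_G\simeq\prod_A\Rep\,K_A.
\]
\end{proposition}

\begin{proof}
The defining relations imply that the $\varepsilon_g$ are commuting idempotents and that
\[
[g]\varepsilon_{g'}=\varepsilon_{gg'}[g],\qquad [g][g']=[gg']\varepsilon_{g'^{-1}},\qquad \varepsilon_{gh}=\varepsilon_g\quad(h\in H);
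\]
see \cite[Sections 1 and 2]{DHSV20}. Hence the $P_A$ are orthogonal idempotents with sum $1$, and the elements $[g]P_A$ with $(A,g)\in\Gamma_H(G)$ span $\Z^H_{par}G$. The assignment $[g]\mapsto\sum_{A\ni g^{-1}}(A,g)$ respects the relations and sends $[g]P_A$ to the basis element $(A,g)$. It is therefore an isomorphism onto the groupoid ring $\Z\Gamma_H(G)$. It turns the tensor product into the objectwise tensor product of representations of $\Gamma_H(G)$.

The connected components of $\Gamma_H(G)$ correspond to the orbits in $\mathcal A(G,H)$. The component of an object $A$ has $|A|/|K_A|$ objects and isotropy group $K_A$. Both claims follow.
\end{proof}

\subsection{Comparing two group laws}

\begin{proposition}\label{prop:comparison}
Let $G_1$ and $G_2$ be groups on the same underlying set, and assume that:
\begin{enumerate}[label=\emph{(C\arabic*)}]
\item they have the same subgroups;
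\item for all subgroups $L$ and $H$, the cardinalities of the $(L,H)$-double cosets, counted with multiplicity, are the same in $G_1$ and in $G_2$;
\item for every subgroup $K$ we have $\Z K_1\cong\Z K_2$ and a monoidal equivalence $\Rep\,K_1\simeq\Rep\,K_2$, where $K_i$ is $K$ with the law of $G_i$.
\end{enumerate}
Then, for every subgroup $H$, we have $\Z^H_{par}G_1\cong\Z^H_{par}G_2$ and a monoidal equivalence $\PRep^H_{G_1}\simeq\PRep^H_{G_2}$.
\end{proposition}

\begin{proof}
Let $\nu_i(K,j)$ be the number of sets in $\mathcal A(G_i,H)$ with cardinality $j$ and stabilizer $K$. The sum $\sum_{K\supseteq L}\nu_i(K,j)$ counts the unions of $(L,H)$-double cosets that have cardinality $j$, so it does not depend on $i$. By downward induction on the common lattice of subgroups, $\nu_1=\nu_2$.

Call two subgroups \emph{similar} if they have isomorphic integral group rings and monoidally equivalent categories of representations. By (C3) it does not matter which law is used, so each similarity class $\mathcal C$ is closed under conjugation in both groups. The number of $G_i$-orbits of sets with cardinality $j$ and stabilizer in $\mathcal C$ is then
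\[
\sum_{K\in\mathcal C}\frac{|K|}{|G_i|}\,\nu_i(K,j),
\]
which does not depend on $i$. We conclude by Proposition~\ref{prop:structure}.
\end{proof}

\section{Twisting a group law}\label{sec:twist}

In this section we modify the multiplication of a group, and we give conditions under which its representations do not detect the modification.

\subsection{Basic definitions}

\begin{definition}
A \emph{twisting datum} on $G$ consists of two homomorphisms $x,y\colon G\to\F_2$ and a central involution $w$ with $x(w)=y(w)=0$. The \emph{twisted group} $G^*$ is the set $G$ with the law
\[
g*g'\coloneqq gg'w^{x(g)y(g')}.
\]
\end{definition}

This is a group law because $x(g)y(g')$ is additive in each variable. The two products agree whenever one factor lies in $\ker x\cap\ker y$. Since $g*g\in g^2\langle w\rangle$, the element $g^4$ and its powers are the same for both laws. We fix a twisting datum on $G$ for the rest of this section.

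\begin{lemma}\label{lem:trivial}
Suppose that a function $\gamma\colon G\to\F_2$ satisfies $\gamma(w)=0$ and $\gamma(gg')=\gamma(g)+\gamma(g')+x(g)y(g')$ for all $g,g'\in G$. Then $G^*\cong G$.
\end{lemma}

\begin{proof}
We have $\gamma(gw)=\gamma(g)$. Hence the map $g\mapsto gw^{\gamma(g)}$ is its own inverse, and it sends $g*g'$ to $gg'w^{\gamma(g)+\gamma(g')}$.
\end{proof}

\subsection{Monoidal equivalences}

The following is an instance of the construction in \cite{EG01,Dav01,IK02}. We verify it directly.

\begin{proposition}\label{prop:monoidal}
Suppose that $G$ has a subgroup $\langle n_1\rangle\times\langle n_2\rangle\cong C_4\times C_4$ such that $w=n_1^2n_2^2$ and
\[
gn_1g^{-1}=n_1n_2^{2y(g)},\qquad gn_2g^{-1}=n_2n_1^{2x(g)}\qquad\text{for all }g\in G.
\]
Then $\Rep\,G$ and $\Rep\,G^*$ are monoidally equivalent.
\end{proposition}

\begin{proof}
Identify $\C\langle n_1,n_2\rangle$ with the algebra of functions of $\mu=(\mu_1,\mu_2)\in(\Z/4)^2$ through $n_k(\mu)=i^{\mu_k}$. Then $w(\mu)=(-1)^{\mu_1+\mu_2}$, and conjugation by $g$ is given by
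\[
{}^gf(\mu)=f\bigl(\mu_1+2y(g)\mu_2,\ \mu_2+2x(g)\mu_1\bigr).
\]
The parity of $\binom k2$ depends only on $k$ modulo $4$, so we can define
\[
u_g(\mu)\coloneqq(-1)^{x(g)\binom{\mu_1}2+y(g)\binom{\mu_2}2+x(g)y(g)\mu_2},\qquad J(\mu,\nu)\coloneqq i^{\mu_1\nu_2}.
\]
From $\binom{k+2l}2\equiv\binom k2+l\pmod 2$ we get
\[
{}^gu_{g'}(\mu)=u_{g'}(\mu)\,(-1)^{x(g')y(g)\mu_2+y(g')x(g)\mu_1},
\]
and therefore $u_g\,{}^gu_{g'}=w^{x(g)y(g')}u_{gg'}$. Thus $g\mapsto u_gg$ defines an algebra map $\C G^*\to\C G$. It is bijective, because $u_g$ is invertible and depends only on the coset $\langle n_1,n_2\rangle g$. Furthermore,
\[
\frac{{}^gJ(\mu,\nu)}{J(\mu,\nu)}=(-1)^{x(g)\mu_1\nu_1+y(g)\mu_2\nu_2}=\frac{u_g(\mu)u_g(\nu)}{u_g(\mu+\nu)},
\]
which means that $J^{-1}\Delta(u_gg)J=u_gg\otimes u_gg$. Being a bicharacter, $J$ is a Drinfeld twist. So $\C G^*$ is isomorphic as a bialgebra to the twist of $\C G$ by $J$, and the claim follows.
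\end{proof}

\subsection{Isomorphisms of integral group rings}

We need a standard patching argument.

\begin{lemma}\label{lem:patch}
Let $k$ and $l$ be coprime positive integers. Let $\xi\in\Z[1/kl]G$ be a product of elements $1+\sigma$, with $\sigma\in\Z[1/kl]G$ and $\sigma^2=0$. Then $\xi=\xi_1\xi_2$, where $\xi_1$ is a unit of $\Z[1/k]G$ and $\xi_2$ is a unit of $\Z[1/l]G$.
\end{lemma}

\begin{proof}
Given $\sigma$, choose $i$ with $(kl)^i\sigma\in\Z G$ and integers $\alpha,\beta$ with $\alpha l^i+\beta k^i=1$. Then $1+\sigma=(1+\alpha l^i\sigma)(1+\beta k^i\sigma)$ is a factorization of the required kind. The general case follows by induction, since $\xi_1\xi_2(1+\sigma)=\xi_1(1+\xi_2\sigma\xi_2^{-1})\xi_2$ and the middle factor can be split in the same way.
\end{proof}

\begin{theorem}\label{thm:integral}
Let $G=Q\rtimes S$, where $Q$ has odd order and $S$ is a $2$-group, and assume that $y\neq0$. Let $E$ be an elementary abelian normal subgroup of $S$ with $w\in E\subseteq\ker x\cap\ker y$. Suppose that there are $\eta\in\Z[\frac12]E$ and $z\in E$ such that:
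\begin{enumerate}[label=\emph{(I\arabic*)}]
\item $\eta^2=1$, $(1+w)(1-\eta)=0$, and $g\eta g^{-1}=w^{x(g)}\eta$ for all $g\in G$;
\item $gzg^{-1}=w^{x(g)}z$ for all $g\in S$;
\item if $g\in S$ and $y(g)=1$, then $z,w\in[E,g^2]$, and the only primitive central idempotent of $\Q[Q]$ fixed by $g^2$ is $e\coloneqq|Q|^{-1}\sum_{q\in Q}q$.
\end{enumerate}
Then $\Z G^*\cong\Z G$.
\end{theorem}

\begin{proof}
We construct an isomorphism over $\Z[\frac12]$ and one over $\Z[1/|Q|]$, and we glue them over $R\coloneqq\Z[1/|G|]$. Notice that $e$ is central in $RG$, that $x$ and $y$ vanish on $Q$, and that $Q$ commutes with $\eta$.

\smallskip\noindent\emph{Step 1: a family of idempotents.}
Let $\Ee_1$ be the set of primitive central idempotents of $\Q[Q]$ other than $e$; they have coefficients in $\Z[1/|Q|]$. By (I1) and (I2), the element $z\eta$ has square $1$ and commutes with $S$. Let $\Ee_2$ be the set of the products $e\varepsilon$, where $\varepsilon$ is a primitive idempotent of $\Z[\frac12]E$ with $z\eta\varepsilon=-\varepsilon$. The elements of $\Ee\coloneqq\Ee_1\cup\Ee_2$ are orthogonal idempotents that commute with $\eta$, and
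\[
\sum_{\varepsilon\in\Ee_1}\varepsilon=1-e,\qquad \sum_{\varepsilon\in\Ee_2}\varepsilon=e\,\frac{1-z\eta}2 .
\]
The group $G$ permutes $\Ee_1$ and $\Ee_2$ by conjugation, with $Q$ acting trivially.

If a character of $E$ is trivial on $w$ and $z$, then by (I1) it takes the value $1$ on $z\eta$. So the characters that give rise to $\Ee_2$ are nontrivial on $\langle z,w\rangle$, and (I3) yields
\begin{equation}\label{eq:free}
g^2\text{ has no fixed point in }\Ee\qquad\text{for all }g\in S\text{ with }y(g)=1.
\end{equation}
In particular all stabilizers lie in $\ker y$. Hence there is a function $\lambda\colon\Ee\to\F_2$ such that $\lambda(g\varepsilon g^{-1})=\lambda(\varepsilon)+y(g)$ for all $g\in G$. For $i=1,2$, let $f_i$ be the sum of the $\varepsilon\in\Ee_i$ with $\lambda(\varepsilon)=1$. Set
\[
j\coloneqq\sum_{\varepsilon\in\Ee_1}w^{\lambda(\varepsilon)}\varepsilon\in\Z[1/|Q|]G,\qquad\text{so that}\qquad j^2=1-e,\quad gjg^{-1}=w^{y(g)}j.
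\]

\smallskip\noindent\emph{Step 2: two isomorphisms.}
For $g\in G$ define
\[
\varphi(g)\coloneqq\eta^{y(g)}g,\qquad \psi(g)\coloneqq e\,z^{y(g)}g+(1-e)\,g\,j^{x(g)}.
\]
Conjugation by $g\in G$ multiplies $\eta$ and $ez$ by $w^{x(g)}$, and $j$ by $w^{y(g)}$. It follows that
\[
\varphi(g)\varphi(g')=w^{x(g)y(g')}\varphi(gg')=\varphi(g*g'),
\]
and the same holds for $\psi$. As a linear map, $\varphi$ is its own inverse, since $\eta^2=1$ and $\eta$ is supported on $\ker y$. The same is true of $\psi$: it commutes with left multiplication by $Q$, hence by $e$, while $y(z)=0$ and $j$ is supported on $\ker x$. We obtain ring isomorphisms
\[
\varphi\colon\Z[\tfrac12]G^*\to\Z[\tfrac12]G,\qquad \psi\colon\Z[1/|Q|]G^*\to\Z[1/|Q|]G.
\]

\smallskip\noindent\emph{Step 3: they are conjugate over $R$.}
Consider the idempotent $f\coloneqq\frac{1-\eta}2f_1+f_2$ and the unit $\xi\coloneqq1-2f$, which has square $1$. We claim that
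\begin{equation}\label{eq:conj}
\psi(g)=\xi\varphi(g)\xi^{-1}\qquad\text{for all }g\in G.
\end{equation}
The right-hand side equals $\xi\,(g\xi g^{-1})\,\eta^{y(g)}g$. We check the claim in the three direct factors of $RG$ defined by the central idempotents $e$, $(1-e)\frac{1+w}2$ and $(1-e)\frac{1-w}2$.

In the first factor $\xi=1-2f_2$. Conjugation by $g$ fixes $f_2$ if $y(g)=0$, and otherwise sends it to the orthogonal idempotent $\frac{1-z\eta}2-f_2$. So $\xi\,(g\xi g^{-1})=(z\eta)^{y(g)}$, and both sides of \eqref{eq:conj} equal $z^{y(g)}g$.

In the second factor $\eta=j=\xi=1$, and both sides equal $g$.

In the third factor $w=-1$ and $j=1-2f_1$, so that $\xi=\frac12(1+\eta+j-\eta j)$. Therefore
\[
g\xi g^{-1}=\tfrac12\bigl(1+(-1)^{x(g)}\eta+(-1)^{y(g)}j-(-1)^{x(g)+y(g)}\eta j\bigr)=(-1)^{x(g)y(g)}j^{x(g)}\eta^{y(g)}\xi .
\]
The right-hand side of \eqref{eq:conj} is thus $(-1)^{x(g)y(g)}j^{x(g)}g=g\,j^{x(g)}$, as required.

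\smallskip\noindent\emph{Step 4: gluing.}
Choose $g\in S$ with $y(g)=1$ and put $g_0\coloneqq g^2$. This element commutes with $\eta$ and preserves $\lambda$. It is a $2$-element, so by \eqref{eq:free} all its cycles on $\Ee$ have even length. Taking every other idempotent in each cycle, we write $f=f'+f''$, where $f'$ and $f''=g_0f'g_0^{-1}$ are orthogonal idempotents of $RG$. The elements $\sigma\coloneqq g_0f'$ and $\tau\coloneqq f'g_0^{-1}$ satisfy
\[
\sigma^2=\tau^2=0,\qquad \tau\sigma=f',\qquad \sigma\tau=f''.
\]
Hence $(1+\sigma)(1-\tau)(1+\sigma)=1-f+\sigma-\tau$, and the square of this element is $\xi$. By Lemma~\ref{lem:patch} we have $\xi=\xi_1\xi_2$, with $\xi_1$ a unit of $\Z[1/|Q|]G$ and $\xi_2$ a unit of $\Z[\frac12]G$. By \eqref{eq:conj},
\[
\xi_1^{-1}\psi(-)\xi_1=\xi_2\varphi(-)\xi_2^{-1}
\]
as isomorphisms $RG^*\to RG$. This map and its inverse are defined both over $\Z[1/|Q|]$ and over $\Z[\frac12]$, and therefore over $\Z$.
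\end{proof}

\section{The construction}\label{sec:construction}

In this section we construct a group $X=Q\rtimes S$ with a twisting datum. We start from a module that contains the elements required in Section~\ref{sec:twist}. We then place it in a $2$-group $S$, in such a way that Lemma~\ref{lem:trivial} will take care of the subgroups that miss it. The role of $Q$ is to restrict the possible isomorphisms $X^*\to X$.

\subsection{A module}

Consider the product of a dihedral and a cyclic group
\[
T\coloneqq\langle a,d\mid a^2=d^2=(ad)^{64}=1\rangle\times\langle b\mid b^{512}=1\rangle .
\]
Let $x,y,s\colon T\to\F_2$ be the homomorphisms dual to the generators $a,b,d$, in this order. Let $\rho\colon T\to\Z/4$ be the lift of $y$ with $\rho(b)=1$ and $\rho(a)=\rho(d)=0$. Through $(x,s,\rho)$, the group $T$ maps onto $\overline T\coloneqq\F_2\times\F_2\times\Z/4$.

Let $B\cong(\Z/4)^2\oplus(\Z/2)^5$ be the abelian group with independent generators $n_1,n_2$ of order $4$ and $m_1,m_2,t_1,t_2,z$ of order $2$, and put $w\coloneqq2n_1+2n_2$. We let $g\in T$ fix $t_1$ and $t_2$, and we set
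\begin{equation}\label{eq:module}
\begin{aligned}
gn_1&=n_1+2y(g)n_2,\qquad & gm_1&=m_1+x(g)w+s(g)t_1,\\
gn_2&=n_2+2x(g)n_1, & gm_2&=m_2+x(g)w+(x(g)+s(g))t_2,\\
gz&=z+x(g)w .
\end{aligned}
\end{equation}
The expression $gm-m$ is additive in $g$ and in $m$, and its values lie in $\langle2n_1,2n_2,t_1,t_2\rangle$, on which it vanishes. So $B$ is a $\overline T$-module.

Let $F$ be the module of all maps $\overline T\to(\Z/16)^7$, on which $\overline T$ acts by translation. Choose an embedding of abelian groups $\iota\colon B\to4(\Z/16)^7$. Sending $m\in B$ to the map $g\mapsto\iota(gm)$, we regard $B$ as a submodule of $4F$. The submodule $E\coloneqq8F$ consists of the elements of $F$ of order at most $2$, and it is free over $\F_2\overline T$. Since $b^2$ has order $2$ in $\overline T$ and fixes $z$ and $w$, we get
\begin{equation}\label{eq:commutators}
z,w\in(b^2-1)E .
\end{equation}
Whenever these modules are regarded as subgroups of a larger group, we write them multiplicatively.

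\subsection{The Sylow $2$-subgroup}

The elements $w$, $(ad)^{32}$ and $b^{256}$ are independent central involutions of $F\rtimes T$. We identify them with each other:
\[
S_0\coloneqq(F\rtimes T)\big/\langle w(ad)^{32},\,wb^{256}\rangle .
\]
The groups $F$ and $\langle b\rangle$ embed in $S_0$, and $x,y,s,\rho$ induce homomorphisms on $S_0$ that vanish on $F$. Put
\[
\Lambda\coloneqq\Hom(S_0,\F_2)\setminus\{0,x,y,x+y\}.
\]

\begin{definition}
The group $S$ is the set $S_0\times\F_2^\Lambda\times\F_2^\Lambda$ with the law $(g,\beta,\gamma)(g',\beta',\gamma')\coloneqq(gg',\beta+\beta',\gamma'')$, where
\begin{equation}\label{eq:law}
\gamma''_\ell\coloneqq\gamma_\ell+\gamma'_\ell+x(g)y(g')+\ell(g)\beta'_\ell\qquad\text{for all }\ell\in\Lambda .
\end{equation}
We denote by $\pi\colon S\to S_0$ the first projection.
\end{definition}

Thus $S$ is the central extension of $S_0\times\F_2^\Lambda$ defined by a bi-additive cocycle. Homomorphisms defined on $S_0$ are viewed as homomorphisms on $S$ through $\pi$.

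The cocycle vanishes as soon as one of its arguments lies in $\Phi(S_0)\times\{0\}$, where $\Phi(S_0)$ is the Frattini subgroup. So $g\mapsto(g,0,0)$ identifies $\Phi(S_0)$ with a normal subgroup of $S$, on which $S$ acts through $\pi$. In this way $B$ and $E$ become normal subgroups of $S$, and
\[
c\coloneqq b^{64}
\]
becomes a central element of $S$ of order $8$, with $c^4=w$.

\begin{lemma}\label{lem:powers}
Let $g,g'\in S$.
\begin{enumerate}[(a)]
\item We have $g^4=\pi(g)^4$.
\item If $y(g)=1$, then $\langle g^{64}\rangle=\langle c\rangle$. In particular $g^{256}=w$.
\item If $(x,s)(g)=(1,0)$ and $(x,s)(g')=(0,1)$, then $[g,g']^{16}=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:law} we have $g^2=(\pi(g)^2,0,\gamma)$ for some $\gamma$, and the square of this element is $(\pi(g)^4,0,0)$. This proves (a), and it allows us to verify (b) and (c) in $S_0$.

Write $\pi(g)=ft$ with $f\in F$ and $t\in T$. Then $\pi(g)^4=f't^4$ with $f'\in F$, and $t^4$ centralizes $F$. As $F$ has exponent $16$, we get $\pi(g)^{64}=t^{64}$. If $y(g)=1$, this is an odd power of $b^{64}$.

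In (c), the dihedral components of $\pi(g)$ and $\pi(g')$ are reflections whose product is $(ad)^k$ with $k$ odd. Hence $\pi([g,g'])\in F(ad)^{2k}$. Since $(ad)^2$ centralizes $F$, the sixteenth power of this element is $(ad)^{32k}=w$.
\end{proof}

We will also use the abelian normal subgroups
\[
M\coloneqq\langle n_1,n_2,m_1,m_2,t_1,t_2\rangle,\qquad \widetilde M\coloneqq M\langle v\rangle,\qquad\text{where }v\coloneqq c^2 .
\]
As $v\notin F$ and $v^2=w$, the group $\widetilde M$ has exponent $4$ and contains $M$ with index $2$. In particular $c\notin\widetilde M$.

\subsection{The subgroup of odd order}

By Dirichlet's theorem we can choose primes $q$ and $r$ with
\[
q>|S|,\qquad q\equiv r\equiv3\pmod4,\qquad r\equiv1\pmod q .
\]
Let $U$ be the $\F_qS$-module induced from the character of $\widetilde M\langle c\rangle$ with kernel $\widetilde M$. Then $c$ acts on $U$ as $-1$, and the kernel of the action of $S$ is $\widetilde M$.

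Put $\widehat U\coloneqq\Hom(U,\F_r^\times)$, which is an $\F_q$-vector space dual to $U$. For each $S$-orbit $\mathcal O$ in $\widehat U$, choose $\chi\in\mathcal O$. Let $N_{\mathcal O}$ be the $\F_r[U\rtimes S]$-module induced from the character $\chi\times\mathrm{sgn}$ of $U\times\widetilde M$, where $\mathrm{sgn}$ has kernel $M$. Its restriction to $U$ is a sum of the characters in $\mathcal O$, all with the same positive multiplicity. Choose positive integers $k_{\mathcal O}$ such that characters from different orbits have different multiplicities in
\[
N\coloneqq\bigoplus_{\mathcal O}N_{\mathcal O}^{\oplus k_{\mathcal O}} .
\]
On $N$, the subgroup $M$ acts trivially and $v$ acts as $-1$. Finally, set
\[
Q\coloneqq N\rtimes U,\qquad X\coloneqq N\rtimes(U\rtimes S)=Q\rtimes S .
\]
The group $X$ is solvable, and $M$ centralizes $Q$. We extend functions on $S$ to $X$ through the projection $X\to S$. Then $(x,y,w)$ is a twisting datum on $X$.

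\begin{lemma}\label{lem:nofixed}
Let $g\in S$ with $y(g)=1$, and let $Q_0$ be a subgroup of $Q$ normalized by $g$. Then the only primitive central idempotent of $\Q[Q_0]$ fixed by $g^2$ is the one of the trivial character.
\end{lemma}

\begin{proof}
Suppose that $g^2$ fixes the rational idempotent of the irreducible character $\theta$. Then $g^2$ sends $\theta$ to $\theta^\tau$ for some $\tau\in\mathrm{Gal}(\Q(\theta)/\Q)$, and the order of $\tau$ is a power of $2$. The exponent of $Q$ divides $qr$, so this Galois group is a quotient of $(\Z/qr)^\times$, whose Sylow $2$-subgroup is elementary abelian. Hence $\tau^2=1$, and $g^4$ fixes $\theta$. By Lemma~\ref{lem:powers}(b), $c$ fixes $\theta$ too.

Since $c$ inverts $U$ and $c^2$ inverts $N$, the only element of $Q$ fixed by $c$ is $1$. A conjugacy class of $Q_0$ that is stable under $c$ has odd cardinality, so it contains a fixed point and is trivial. By Brauer's permutation lemma \cite[Theorem 6.32]{Isa76}, $c$ fixes as many irreducible characters as conjugacy classes. Thus $\theta$ is trivial.
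\end{proof}

\begin{lemma}\label{lem:rigid}
An automorphism $\alpha$ of $Q$ with $\alpha(U)=U$ acts on $U$ as some element of $S$.
\end{lemma}

\begin{proof}
The automorphism $\alpha$ preserves the normal Sylow subgroup $N$. So $\chi$ and $\chi\circ\alpha$ have the same multiplicity in $N$ for every $\chi\in\widehat U$, and hence they lie in the same $S$-orbit. Therefore $\widehat U$ is the union of the subspaces $\{\chi\mid\chi\circ\alpha=\chi\circ g\}$, for $g\in S$. There are fewer than $q$ of them, so one of them equals $\widehat U$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In this section we compare $X$ with $X^*$, and we find the groups of the Main Theorem among their subgroups.

\subsection{Subgroups}

\begin{lemma}\label{lem:small}
The groups $X$ and $X^*$ have the same subgroups. If a subgroup $K$ does not contain $w$, then $y$ vanishes on $K$, and there is $m\in\{1,m_1,m_2\}$ such that $kmk^{-1}=w^{x(k)}m$ for all $k\in K$.
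\end{lemma}

\begin{proof}
Let $g\in X$ with $y(g)=1$. The $2$-part of $g$ is conjugate to an element of $S$, so $w\in\langle g^4\rangle$ by Lemma~\ref{lem:powers}(b). Hence a subgroup for either law that misses $w$ lies in $\ker y$, where the two laws agree. A subgroup for either law that contains $w$ is stable under multiplication by $w$, so it is closed under the other law as well.

Now let $w\notin K$. By Lemma~\ref{lem:powers}(c), applied to a conjugate of a Sylow $2$-subgroup of $K$, the map $(x,s)\colon K\to\F_2^2$ is not surjective. So one of $x$, $s$, $x+s$ vanishes on $K$. By \eqref{eq:module} we can take $m=1$, $m_1$, $m_2$ respectively.
\end{proof}

For a subgroup $K$ of $X$, we write $K^*$ for $K$ with the law $*$.

\begin{proposition}\label{prop:dichotomy}
Let $K$ be a subgroup of $X$ with $K\not\cong K^*$. Then $K$ contains $M$, the rings $\Z K$ and $\Z K^*$ are isomorphic, and the categories $\Rep\,K$ and $\Rep\,K^*$ are monoidally equivalent.
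\end{proposition}

\begin{proof}
By Lemma~\ref{lem:small} we have $w\in K$. Conjugation in $X$ preserves $x$, $y$, $w$ and $M$, so we may assume that $K=Q_K\rtimes S_K$ with $Q_K\subseteq Q$ and $S_K\subseteq S$.

Suppose that $\pi(S_K)\neq S_0$. Then some nonzero $\ell\in\Hom(S_0,\F_2)$ vanishes on $K$. In each case we find a function $\gamma$ on $K$ as in Lemma~\ref{lem:trivial}:
\begin{itemize}
\item if $\ell=x$ or $\ell=y$, take $\gamma=0$;
\item if $\ell=x+y$, take $\gamma(g)=\lfloor\rho(g)/2\rfloor$, where $\rho(g)\in\{0,1,2,3\}$, so that $\gamma(gg')-\gamma(g)-\gamma(g')$ is the carry $y(g)y(g')=x(g)y(g')$;
\item if $\ell\in\Lambda$, take the coordinate function $\gamma_\ell$ and use \eqref{eq:law}.
\end{itemize}
This contradicts $K\not\cong K^*$. Hence $\pi(S_K)=S_0$. By Lemma~\ref{lem:powers}(a), $S_K$ contains the fourth powers of all the elements of $F$, and so it contains $B$ and $E$. In particular $M\subseteq K$, and Proposition~\ref{prop:monoidal} gives the monoidal equivalence.

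It remains to check the hypotheses of Theorem~\ref{thm:integral} for $K$. For an involution $t$ write $t^\pm\coloneqq(1\pm t)/2$, and define
\[
\eta\coloneqq w^++w^-\bigl(t_1^+\,m_1+t_1^-t_2^+\,m_2+t_1^-t_2^-\,m_1m_2\bigr)\in\Z[\tfrac12]E .
\]
The idempotents $w^+$, $w^-t_1^+$, $w^-t_1^-t_2^+$ and $w^-t_1^-t_2^-$ are central and orthogonal, with sum $1$. So $\eta^2=1$ and $(1+w)(1-\eta)=0$. By \eqref{eq:module}, conjugation by $g\in K$ multiplies $m_1$, $m_2$ and $m_1m_2$ respectively by
\[
w^{x(g)}t_1^{s(g)},\qquad w^{x(g)}t_2^{x(g)+s(g)},\qquad t_1^{s(g)}t_2^{x(g)+s(g)} .
\]
Each of these factors acts as $(-1)^{x(g)}$ on the corresponding idempotent, which proves (I1). Condition (I2) is part of \eqref{eq:module}. Finally, if $g\in S_K$ and $y(g)=1$, then $g^2$ acts on $E$ as $b^2$. So (I3) follows from \eqref{eq:commutators} and Lemma~\ref{lem:nofixed}.
\end{proof}

\subsection{The two groups are not isomorphic}

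\begin{proposition}\label{prop:noniso}
The groups $X$ and $X^*$ are not isomorphic.
\end{proposition}

\begin{proof}
Suppose that $\alpha\colon X^*\to X$ is an isomorphism. The law on $Q$ and the action of $S$ on $Q$ are the same in both groups, and $\alpha(Q)=Q$.

\smallskip\noindent\emph{Step 1: reduction to an equation in $\widetilde M$.}
We are free to compose $\alpha$ with inner automorphisms of $X$. By the conjugacy of Hall subgroups we may assume that $\alpha(US)=US$, so that $\alpha(U)=U$. By Sylow's theorem in $US$ we may also assume that $\alpha(S)=S$, and by Lemma~\ref{lem:rigid} that $\alpha$ is the identity on $U$. Then $g\in S$ and $\alpha(g)$ act on $U$ in the same way, so
\[
\alpha(g)=\kappa(g)g\qquad\text{with }\kappa(g)\in\widetilde M .
\]
In particular $y(\alpha(g))=y(g)$, and Lemma~\ref{lem:powers}(b) gives $\alpha(w)=w$. From now on we write $\widetilde M$ additively. The identity $\alpha(g)\alpha(g')=\alpha(g*g')$ becomes
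\begin{equation}\label{eq:kappa}
\kappa(g)+g\kappa(g')-\kappa(gg')=x(g)y(g')\,w\qquad\text{for all }g,g'\in S .
\end{equation}
The group $S$ acts on $\widetilde M$ through $(x,y,s)$, and it fixes $\langle2n_1,2n_2,t_1,t_2,v\rangle$ pointwise. Modulo this subgroup, any $m\in\widetilde M$ is uniquely of the form $\nu_1n_1+\nu_2n_2+\mu_1m_1+\mu_2m_2$ with coefficients in $\{0,1\}$. By \eqref{eq:module} and $2v=w$,
\begin{equation}\label{eq:action}
\begin{aligned}
(a-1)m&=2\nu_2n_1+(\mu_1+\mu_2)w+\mu_2t_2,\qquad &(b-1)m&=2\nu_1n_2,\\
(a+1)m&\in2\nu_1n_1+\langle w,t_2\rangle, &(d-1)m&=\mu_1t_1+\mu_2t_2 .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: descent to $S_0$.}
Fix $\ell\in\Lambda$, let $\delta_\ell\in\F_2^\Lambda$ be the corresponding basis vector, and put $f_\ell\coloneqq(1,\delta_\ell,0)$ and $e_\ell\coloneqq(1,0,\delta_\ell)$. By \eqref{eq:law} we have $gf_\ell=e_\ell^{\ell(g)}f_\ell\, g$ for all $g\in S$. Evaluating $\kappa$ on both sides by means of \eqref{eq:kappa}, we obtain
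\[
(g-1)m=\ell(g)\,\kappa(e_\ell),\qquad\text{where }m\coloneqq\kappa(f_\ell).
\]
Assume that $\kappa(e_\ell)\neq0$. Then $\ell$ is a linear combination of $x,y,s$, and $\ell(d)=1$ because $\ell\in\Lambda$. So $(d-1)m\neq0$, and $(a-1)m$ is either $0$ or $(d-1)m$. We compare this with \eqref{eq:action}. If $\mu_1=1$, then $t_1$ occurs in $(d-1)m$ but not in $(a-1)m$, so $(a-1)m=0$ and $\mu_2=0$. If $\mu_1=0$, then $\mu_2=1$ and $(a-1)m=t_2$. In both cases $2\nu_2n_1+w=0$, which is false.

Hence $\kappa(e_\ell)=0$ for all $\ell$. By \eqref{eq:kappa}, the value $\kappa(g,\beta,\gamma)$ does not depend on $\gamma$. Therefore the function $g\mapsto\kappa(g,0,0)$, which we still call $\kappa$, satisfies \eqref{eq:kappa} on $S_0$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Applying \eqref{eq:kappa} to the relations $db=bd$, $ab=ba$ and $a^2=1$ of $S_0$, we get
\[
(d-1)\kappa(b)=(b-1)\kappa(d),\qquad (a-1)\kappa(b)-(b-1)\kappa(a)=w,\qquad (a+1)\kappa(a)=0 .
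\]
By \eqref{eq:action}, the first equation forces $\mu_1=\mu_2=0$ for $\kappa(b)$, so that $(a-1)\kappa(b)\in\langle2n_1\rangle$. Since $w=2n_1+2n_2$, the second equation then forces $\nu_1=1$ for $\kappa(a)$. Now the third one gives $2n_1\in\langle w,t_2\rangle$, which is false.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:noniso} we can choose a subgroup $G_1$ of $X$ that is minimal subject to $G_1\not\cong G_1^*$. Put $G_2\coloneqq G_1^*$. Both groups are solvable, as $G_1/\langle w\rangle=G_2/\langle w\rangle$. They have the same subgroups by Lemma~\ref{lem:small}, and $K\cong K^*$ for every proper subgroup $K$ by minimality. By Proposition~\ref{prop:dichotomy}, they contain $M$ and they satisfy (C3).

Neither $x$ nor $y$ vanishes on $G_1$, so $n_1^2$ and $n_2^2$ are commutators for both laws. Hence both derived subgroups contain $w$, and they coincide. An element that is central for either law commutes with $n_1$ and $n_2$, so it lies in $\ker x\cap\ker y$ and is central for the other law too. This proves (i).

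To obtain (ii) and (iii) from Proposition~\ref{prop:comparison}, it remains to verify (C2). Let $L$ and $H$ be subgroups of $G_1$. If one of them contains $w$, then $L*g*H=LgH$ for all $g$. Otherwise $y$ vanishes on both by Lemma~\ref{lem:small}, and we take the element $m\in M$ that this lemma provides for $L$. The map $\Theta(g)\coloneqq m^{y(g)}g$ is a permutation of $G_1$, and for $k\in L$ and $h\in H$ we have
\[
\Theta(k*g*h)=m^{y(g)}kgh\,w^{x(k)y(g)}=k\,m^{y(g)}gh=k\,\Theta(g)\,h .
\]
So $\Theta$ maps the $(L,H)$-double cosets of $G_2$ bijectively onto those of $G_1$. The last assertion of the theorem follows from (ii), for trivial $H$, by extension of scalars.
\end{proof}

\section{Comments and future directions}\label{sec:comments}

Part (iii) of the Main Theorem cannot be strengthened to an equivalence of \emph{symmetric} monoidal categories. Such an equivalence would match the factors in Proposition~\ref{prop:structure}, among which $\Rep\,G$ is the only one of largest Frobenius--Perron dimension. By Tannaka duality \cite{DM82}, the symmetric category $\Rep\,G$ determines $G$.

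\medskip

We made no attempt to keep the groups small. Their orders involve at most three primes, and by \cite{DP04,RS87} a group of prime power order is determined by its integral partial group ring. It would be interesting to know whether two primes suffice, as they do in \cite{Her01}.

\medskip

Our method says nothing about two related problems over fields. The first is whether $(\F_p)_{par}G$ determines a finite $p$-group $G$; the abelian case is treated in \cite{DP04}. The second, discussed in \cite{Dok19}, is whether $\C_{par}G$ always detects the commutativity of $G$.

\end{document}
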